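\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The KPP equation and competing Brownian particles:\\ all interaction ranges and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population of order $N$ of Brownian particles in $\R^d$ that proliferate and compete at distance $\ep$. Flandoli and Huang derived the Fisher-KPP equation from this system when $\ep^{-d}\le CN$. We remove every relation between $\ep$ and $N$. The empirical measure is within $N^{-1/2}+\ep^2$ (or $N^{-1/2}+\ep$, if the kernel is not even) of the solution of a logistic equation whose coefficients come from a two-particle problem, and this bound is optimal. As $\ep\to0$, the standard Fisher-KPP equation appears if and only if $\ep^{2-d}\ll N$ for $d\ge3$, if and only if $\log(1/\ep)\ll N$ for $d=2$, and always for $d=1$. We identify the limit in all other cases. We also find the limit of the model whose birth rate is truncated at zero. In the local regime it is not the Fisher-KPP equation.
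\end{abstract}

\section{Introduction}
We study Brownian particles in $\R^d$, $d\ge1$, which proliferate at unit rate and die by competition with the particles within distance $\ep$. The population is of order $N$. We describe its empirical measure for every value of $\ep$, and determine exactly when the scaling limit is the Fisher-KPP (F-KPP) equation.

On lattices, reaction-diffusion limits go back to \cite{DFL}; see also \cite{DN}. For proliferating diffusions, such limits were obtained in \cite{Oel,FLO} in parts of the \emph{moderate} regime, where the number $N\ep^d$ of neighbors of a particle diverges. A different class of population models is treated in that regime in \cite{EKLRT}. Flandoli and Huang \cite{FH} reached the \emph{local} regime, where $N\ep^d$ is of order one. They proved convergence of the space-time empirical measure to F-KPP, without a rate, when $\ep\to0$ and $\ep^{-d}\le CN$. To our knowledge this is the strongest previous result for the present system. They left open the local regime for the model of \cite{FLO}, whose birth rate is truncated at zero, and suggested on heuristic grounds that the truncation should not matter.

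Much shorter ranges have been reached for particles that annihilate or coagulate but do not proliferate \cite{LN,Szn,HR,HR2}. There the natural scale is the \emph{mean free path} one, $\ep^{2-d}\asymp N$ (or $\log(1/\ep)\asymp N$ if $d=2$). The macroscopic reaction rate is given by a two-particle problem, and our coefficient $b$ below is the one found in \cite{HR,HR2}. Proliferation brings a second effect. A newborn starts on top of its parent, and one of the two may kill the other before they separate, which lowers the growth rate. Losses due to close relatives are familiar from rescaled contact processes \cite{DP}.

In this paper we prove one estimate, with the optimal rate, that covers the moderate, local and mean free path regimes and all shorter ranges. We also solve the truncated model. We now give the precise setting.

\begin{condition}\label{cond}
(a) The initial profile $u_0\in L^1(\R^d)\cap L^\infty(\R^d)$ is nonnegative and not a.e.\ zero. We write $\gamma=\|u_0\|_\infty$.\\
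(b) The kernel $\theta$ is a bounded measurable probability density vanishing outside the unit ball.
\end{condition}
Any compactly supported kernel is reduced to this case by rescaling $\ep$. For $N\ge1$ and $\ep\in(0,1]$ put
\[
\theta^\ep(x)=\ep^{-d}\theta(x/\ep),\qquad V=N^{-1}\theta^\ep,\qquad W(x)=V(x)+V(-x).
\]

\begin{definition}\label{model}
At time zero there are $N_0=\lfloor N\|u_0\|_1\rfloor$ independent particles with density $u_0/\|u_0\|_1$. Particles move as independent standard Brownian motions. Each gives birth at its own position at rate $1$, and particle $j$ dies at rate
\[
S_j=\sum_{k\ne j}V(x_j-x_k).
\]
The empirical measure of the living particles is $\mu^N_t=N^{-1}\sum_j\delta_{x_j(t)}$.
\end{definition}
This is the system of \cite{FH}, with the convention that a particle does not compete with itself. The convention is immaterial if $\theta(0)=0$. Otherwise the term $k=j$ would add a constant death rate $\theta(0)/(N\ep^d)$, which does not vanish in the local regime.

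The difference of two particles is a Brownian motion $Y$ with generator $\Delta$. We write $\bP_x,\bE_x$ when it starts from $x$. Let $\zeta$ be the first ring of a clock with rate $W(Y_s)$, and set
\begin{equation}\label{ab}
w_t(x)=\bP_x(\zeta\le t),\qquad a_N=1-w_1(0),\qquad b_N=\int\theta^\ep(x)\,(1-w_1(x))\,dx .
\end{equation}
The function $w_t$ is even, and $a_N,b_N\in[0,1]$. We compare $\mu^N$ with solutions of
\begin{equation}\label{kpp}
\partial_tu=\tfrac12\Delta u+au-bu^2,\qquad u|_{t=0}=u_0 ,
\end{equation}
whose well-posedness is recalled in Section \ref{sec:pde}. The F-KPP equation is the case $a=b=1$. We use the norms $\|f\|_{BL}=\|f\|_\infty+\mathrm{Lip}(f)$ and $\|\mu\|_*=\sup\{\la\mu,f\ra:\|f\|_{BL}\le1\}$. Our main result is proved in Section \ref{sec:main}.

\begin{theorem}\label{main}
Let $d\ge1$ and $T<\infty$. Let $u^N$ solve \eqref{kpp} with $(a,b)=(a_N,b_N)$. Put $q=2$ if $\theta$ is even and $q=1$ otherwise. There is $C=C(d,T,\|u_0\|_1,\gamma)$ such that, for all $N\ge1$, all $\ep\in(0,1]$ and all bounded Lipschitz $f$,
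\[
\sup_{t\le T}\E\big|\la\mu^N_t-u^N_t,f\ra\big|\le C\|f\|_{BL}\big(N^{-1/2}+\ep^q\big).
\]
\end{theorem}
Neither term can be replaced by one of smaller order; see Remark \ref{sharp}. The possible limits are classified by
\[
\lambda_N=\frac1N\quad(d=1),\qquad \lambda_N=\frac{\log(1/\ep)}N\quad(d=2),\qquad \lambda_N=\frac{\ep^{2-d}}N\quad(d\ge3).
\]

\begin{theorem}\label{phases}
Fix $\theta$ and let $\Theta(x)=\theta(x)+\theta(-x)$. Suppose $\ep=\ep(N)\to0$ and $\lambda_N\to\lambda\in[0,\infty]$. Then $\sup_{t\le T}\|\mu^N_t-u_t\|_*\to0$ in probability, where $u$ solves \eqref{kpp} with the following coefficients.
\begin{enumerate}
\item[(i)] If $\lambda=0$, then $a=b=1$. Moreover
\[
\sup_{t\le T}\E|\la\mu^N_t-u_t,f\ra|\le C_\theta\|f\|_{BL}\big(N^{-1/2}+\ep^q+\lambda_N\big)
\]
for $\ep\le1/2$, where $C_\theta$ depends also on $\|\theta\|_\infty$.
\item[(ii)] If $d=2$, then $a=b=\pi/(\pi+\lambda)$.
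\item[(iii)] If $d\ge3$, then $a=\Psi_\lambda(0)$ and $b=\int\theta\,\Psi_\lambda$, where, with $\infty\cdot0=0$,
\[
\Psi_\lambda(x)=\bE_x\exp\Big(-\lambda\int_0^\infty\Theta(Y_s)\,ds\Big).
\]
For $\lambda=\infty$ we have $b=0$, and also $a=0$ if $\theta>0$ a.e.\ near the origin.
\end{enumerate}
In particular, when $\ep\to0$, the system converges to F-KPP if and only if $\lambda_N\to0$.
\end{theorem}
For example, in $d=3$ the range $\ep\gtrsim N^{-1/3}$ of \cite{FH} becomes $\ep\gg N^{-1}$. In the range of \cite{FH} the term $\lambda_N$ in (i) is absorbed by the other two.

Our last result concerns the truncated model, which is the case $\beta(z)=(1-z)^+$ of the following statement.

\begin{theorem}\label{trunc}
Let $\beta:[0,\infty)\to[0,1]$ be Lipschitz. Modify Definition \ref{model} so that there are no deaths and particle $j$ gives birth at rate $\beta(S_j)$. Fix $\theta$, and suppose $\ep\to0$ and $N\ep^d\to\kappa\in[0,\infty]$. Then $\sup_{t\le T}\|\mu^N_t-v_t\|_*\to0$ in probability, where
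\begin{equation}\label{pois}
\partial_tv=\tfrac12\Delta v+vB_\kappa(v),\qquad v|_{t=0}=u_0 .
\end{equation}
Here $B_\infty=\beta$, $B_0\equiv\beta(0)$, and for $0<\kappa<\infty$
\[
B_\kappa(z)=\E\,\beta\Big(\frac1\kappa\sum_{y\in\Pi_{\kappa z}}\theta(y)\Big),
\]
where $\Pi_{\kappa z}$ is a Poisson process on $\R^d$ with constant intensity $\kappa z$.
\end{theorem}
Take $\beta(z)=(1-z)^+$. If $u_0\le1$ and $\kappa=\infty$, then $v\le1$, so F-KPP is the limit in the whole moderate regime. If $0<\kappa<\infty$ and $z>0$, the argument of $\beta$ has mean $z$, and it falls on each side of $1$ with positive probability. By the strict Jensen inequality, $B_\kappa(z)>(1-z)^+$. So \emph{in the local regime the truncation changes the equation}. For instance, if $\theta$ is uniform on a set $A$ with $\kappa|A|\le1$, the reaction term is $v\,e^{-\kappa|A|v}$. The average defining $B_\kappa$ is the analogue of the Bernoulli average in \cite{DFL}. We do not prove a rate in Theorem \ref{trunc}.

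\section{Proof of the main result}\label{sec:main}
As in \cite{HR,FH}, we treat the singular pair term with an auxiliary function that solves a two-particle problem. We apply it to the equations for the first two moments. The three-particle remainder is then a covariance, which we bound through backward clusters of influence, a device used for other models in \cite{DN,GM}. This covariance bound, Proposition \ref{cov}, is the main new ingredient.

We assume $T\ge1$. In this section, constants $C$ depend only on $d,T,\|u_0\|_1,\gamma$. Let $P_t=e^{t\Delta/2}$. For bounded measurable $g\ge0$ the map $\ell\mapsto\|P_\ell g\|_\infty$ is nonincreasing, and we put
\[
H(g)=\int_0^T\|P_\ell g\|_\infty\,d\ell,\qquad \hat g(x,x')=g(x-x').
\]
Let $h(\ell)=\|P_\ell w_T\|_\infty$ and $H_*=H(w_T)$. We write
\[
\varphi(s)=\bE_0\big[W(Y_s)e^{-\int_0^sW(Y_r)dr}\big]
\]
for the density of $\zeta$ under $\bP_0$, so that $\int_0^\infty\varphi\le1$.

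\begin{proposition}\label{west}
For all $x\in\R^d$ and $t\in(0,T]$,
\[
\bP_x(t<\zeta\le T)\le h(t),\qquad \bE_x[\zeta;\zeta\le T]\le H_*,\qquad H_*\le C\big(N^{-1}\log(2N)+\ep^2\big).
\]
\end{proposition}
\begin{proof}
By the Markov property, $\bP_x(t<\zeta\le T)\le P_{2t}w_T(x)\le h(t)$. Integration in $t$ gives the second bound.

Next, $w_T\le\int_0^TP_{2s}W\,ds$ and $\|W\|_1=2/N$. Hence
\[
h(\ell)\le CN^{-1}\int_0^T(\ell+s)^{-d/2}ds .
\]
If $d\le4$, this gives $h(\ell)\le1\wedge C(N\ell)^{-1}$ for $\ell\le T$, and so $H_*\le CN^{-1}\log(2N)$. If $d\ge5$, we use that the clock can ring only in the ball of radius $\ep$, so $w_T(x)\le(\ep/|x|)^{d-2}$. Then $h(\ell)\le1\wedge C\ep^{d-2}\ell^{1-d/2}$, and $H_*\le C\ep^2$.
\end{proof}

Until the last part of this section we replace $N_0$ by a Poisson variable with mean $N\|u_0\|_1$. With sums over \emph{distinct} living particles at time $t$, define the measures
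\begin{align*}
\la\rho_t,\psi\ra&=\frac1N\E\sum_j\psi(x_j),&
\la D_t,\psi\ra&=\frac1N\E\sum_{j,k}V(x_j-x_k)\psi(x_j),\\
\la\rho^{(2)}_t,G\ra&=\frac1{N^2}\E\sum_{j,l}G(x_j,x_l),&
\la D^{(2)}_t,G\ra&=\frac1{N^2}\E\sum_{j,k,l}V(x_j-x_k)G(x_j,x_l).
\end{align*}
They are finite, because $V$ is bounded and the population is dominated by a Yule process. It\^o's formula gives
\begin{equation}\label{first}
\rho_t=P_tu_0+\int_0^tP_{t-s}(\rho_s-D_s)\,ds .
\end{equation}
Let $\mathcal A=\frac12\Delta_x+\frac12\Delta_{x'}-\hat W$. For symmetric $G\in C_b^2(\R^{2d})$ it also gives
\begin{equation}\label{second}
\frac d{dt}\la\rho^{(2)}_t,G\ra=\la\rho^{(2)}_t,(\mathcal A+2)G\ra+\frac2N\int G(x,x)\rho_t(dx)-2\la D^{(2)}_t,G\ra ,
\end{equation}
with $\rho^{(2)}_0=u_0\otimes u_0$. The middle term counts the pairs formed by a parent and its newborn.

Let $U_t$ be the Feynman-Kac semigroup of $\mathcal A$. It is a bounded perturbation of the heat semigroup, so Duhamel's formula for \eqref{second} holds for all bounded measurable symmetric $G$. Finally, put
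\[
G_\psi(x,x')=V(x-x')\psi(x)+V(x'-x)\psi(x'),
\]
so that $\la D_t,\psi\ra=\frac N2\la\rho^{(2)}_t,G_\psi\ra$.

\begin{lemma}\label{apriori}
The measures $\rho_t,D_t$ have densities. For $t\le T$,
\[
\rho_t\le e^tP_tu_0,\qquad D_t\le C,\qquad\|\nabla\rho_t\|_\infty\le Ct^{-1/2},\qquad\int_0^T\|\nabla\rho_s\|_2^2\,ds\le C .
\]
\end{lemma}
\begin{proof}
Since $D\ge0$, \eqref{first} gives the first bound, and also $\int_0^T\la D_s,1\ra\,ds\le C$. Let $\psi\ge0$. Dropping the last term of \eqref{second}, we get
\[
\la D_t,\psi\ra\le\frac N2e^{2t}\gamma^2\iint U_tG_\psi+\gamma e^{2t}\int_0^t\int U_sG_\psi(x,x)\,dx\,ds .
\]
We have $\iint U_tG_\psi\le\iint G_\psi=2\|\psi\|_1/N$. By translation invariance, $\int U_sG_\psi(x,x)dx=\varphi(s)\|\psi\|_1$. Hence $D_t\le(\gamma^2+\gamma)e^{2T}$.

The gradient bound now follows from \eqref{first}. The last bound is the energy inequality for the heat equation with forcing $\rho-D\in L^2([0,T]\times\R^d)$.
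\end{proof}

Introduce the covariances
\[
c_t=\rho^{(2)}_t-\rho_t\otimes\rho_t,\qquad\Gamma_t=D^{(2)}_t-D_t\otimes\rho_t .
\]
Then $c_0=0$. From \eqref{first} and \eqref{second}, for bounded measurable symmetric $G$,
\begin{multline}\label{duh}
\la c_t,G\ra=\int_0^t\Big[-\la\rho_s\otimes\rho_s,\hat W\,U_{t-s}G\ra+\frac2N\int U_{t-s}G(x,x)\rho_s(x)dx\\
+2\la c_s-\Gamma_s,U_{t-s}G\ra\Big]ds .
\end{multline}
The key estimate bounds the total variation measures of $c$ and $\Gamma$. It is proved in steps below.

\begin{proposition}\label{cov}
For every bounded measurable $g\ge0$,
\[
\sup_{t\le T}\la|c_t|,\hat g\ra+\int_0^T\la|\Gamma_t|,\hat g\ra\,dt\le\frac CN\,H(g).
\]
\end{proposition}

Let us first derive the limiting equation from it.

\begin{proposition}\label{approx}
For $t\le T$,
\[
\Big\|\rho_t-P_tu_0-\int_0^tP_{t-s}(a_N\rho_s-b_N\rho_s^2)\,ds\Big\|_*\le C(\ep^q+H_*).
\]
\end{proposition}
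\begin{proof}
Fix $t$ and $f$ with $\|f\|_{BL}\le1$, and let $\phi_s=P_{t-s}f$. Then $\|\phi_s\|_{BL}\le1$ and $\|\nabla^2\phi_s\|_\infty\le C(t-s)^{-1/2}$. By \eqref{first}, it suffices to show that
\begin{equation}\label{goal}
\int_0^t\la D_s,\phi_s\ra\,ds=\int_0^t\la w_1(0)\rho_s+b_N\rho_s^2,\phi_s\ra\,ds+O(\ep^q+H_*).
\end{equation}
Our auxiliary function is $r_s=\int_s^tU_{s'-s}G_{\phi_{s'}}ds'$. By \eqref{duh} and Fubini's theorem, the left side of \eqref{goal} equals $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\frac N2\int_0^t\la\rho_s\otimes\rho_s,G_{\phi_s}-\hat Wr_s\ra\,ds,\qquad I_2=\int_0^t\!\int r_s(x,x)\rho_s(x)\,dx\,ds,\\
I_3&=N\int_0^t\la c_s-\Gamma_s,r_s\ra\,ds .
\end{align*}

Use the coordinates $x=z+y/2$, $x'=z-y/2$. Then $G_{\phi_s}=W(y)\Phi_s(z,y)$, where, for $W(y)>0$,
\[
\Phi_s(z,y)=\frac{V(y)\phi_s(z+y/2)+V(-y)\phi_s(z-y/2)}{W(y)} .
\]
Here $|y|\le\ep$, and the two weights are equal if $\theta$ is even. By Taylor's formula,
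\begin{equation}\label{taylor}
|\Phi_s(z,y)-\phi_s(z)|\le C\ep^q(t-s)^{-1/2}.
\end{equation}
The midpoint $Z$ of two independent Brownian particles has generator $\frac14\Delta$ and is independent of their difference $Y$. Starting $(Z,Y)$ from $(z,y)$, we have
\[
r_s(x,x')=\bE\big[\Phi_{s+\zeta}(Z_\zeta,Y_\zeta);\ \zeta\le t-s\big].
\]
In particular $|r_s|\le\hat w_T$, and Proposition \ref{cov} gives $|I_3|\le CH_*$.

Given $(Y,\zeta)$ with $\zeta\le t-s$, the mean of $\phi_{s+\zeta}(Z_\zeta)$ is $P_{\zeta/2}\phi_{s+\zeta}(z)=\phi_{s+\zeta/2}(z)$. This differs from $\phi_s(z)$ by at most $C\zeta(t-s)^{-1/2}$. Also, $|w_{t-s}-w_1|\le h(1\wedge(t-s))$. Combining these facts with \eqref{taylor} and Proposition \ref{west}, we obtain
\[
|r_s(x,x')-w_1(y)\phi_s(z)|\le e_s(y),
\]
where
\[
e_s(y)=C\ep^q\,\bE_y\big[(t-s-\zeta)^{-1/2};\zeta<t-s\big]+CH_*(t-s)^{-1/2}+h(1\wedge(t-s)).
\]
Since $h(1)\le H_*$, Fubini's theorem gives $\sup_y\int_0^te_s(y)\,ds\le C(\ep^q+H_*)$. Taking $y=0$,
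\[
I_2=w_1(0)\int_0^t\la\rho_s,\phi_s\ra\,ds+O(\ep^q+H_*).
\]

For $I_1$, write $\rho^\pm=\rho_s(\cdot\pm y/2)$ and $\phi^\pm=\phi_s(\cdot\pm y/2)$. Since $\frac N2\int W=1$ and $\int\rho^+\rho^-\le C$,
\[
I_1=\int_0^t\!\int\frac N2W(y)(1-w_1(y))\Big(\int\phi_s\,\rho^+\rho^-dz\Big)dy\,ds+O(\ep^q+H_*).
\]
The identity $2\rho^+\rho^-=(\rho^+)^2+(\rho^-)^2-(\rho^+-\rho^-)^2$ yields
\[
\int\phi_s\,\rho^+\rho^--\int\phi_s\,\rho_s^2=\int\Big(\frac{\phi^++\phi^-}2-\phi_s\Big)\rho_s^2-\frac12\int\phi_s(\rho^+-\rho^-)^2 .
\]
For $|y|\le\ep$ the right side is bounded in absolute value by $C\ep^2\big((t-s)^{-1/2}+\|\nabla\rho_s\|_2^2\big)$. By Lemma \ref{apriori}, the time integral of this bound is $O(\ep^2)$. Finally $\frac N2\int W(1-w_1)=b_N$, because $w_1$ is even. This proves \eqref{goal}.
\end{proof}

We turn to the proof of Proposition \ref{cov}.

\medskip\noindent\textbf{Step I}. We build the system from a free one. Take branching Brownian motions on $[0,T]$ in which each individual splits into two at rate $1$. For each ordered pair of distinct individuals $(k,j)$, draw \emph{arrows} from $k$ to $j$ during their common lifetime, at the times of a Poisson process with rate $V(x_j(s)-x_k(s))$. These processes are independent given the paths.

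The initial individuals are declared alive, and offspring inherit the state of their parent. An arrow from a living individual makes its target dead. Dead individuals continue to move and split. The living individuals then form our particle system. We write $A_j$ for the indicator that $j$ is alive at time $t$.

A \emph{family} $\omega$ consists of one branching Brownian motion together with the arrows between its own individuals. Its law, when started at $x$, is $\Q_x$. We write $\omega(s)$ for its set of individuals at time $s$, and $|\omega|=\#\omega(T)$. The variable $|\omega|$ is geometric with mean $e^T$. The families form a Poisson process, the \emph{forest}, with intensity
\[
\nu=N\int u_0(x)\,\Q_x\,dx .
\]

For distinct $j,k\in\omega(t)$, let $I_{jk}$ be the indicator that no arrow has joined their ancestral lines between their separation and time $t$. After such an arrow at least one of the two lines is dead. Therefore
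\begin{equation}\label{AI}
A_jA_k\le I_{jk}.
\end{equation}
This observation is what allows arbitrarily small $\ep$.

\begin{lemma}\label{family}
Let $s\le t\le T$ and $x,z\in\R^d$. Sums over $j,k,l$ run over distinct elements of $\omega(t)$, with positions taken at time $t$. Then
\begin{align}
\int\nu(d\omega)\,|\omega|\sum_{i\in\omega(s)}W(z-x_i(s))&\le C,\label{fa}\\
\int\nu(d\omega)\sum_{i\in\omega(s)}W(z-x_i(s))\sum_lg(x-x_l)&\le C\|P_{t-s}g\|_\infty,\label{fb}\\
\int\nu(d\omega)\sum_{j,l}g(x_j-x_l)&\le CNH(g),\label{fc}\\
\int_0^Tdt\int\nu(d\omega)\,|\omega|\sum_{j,k}V(x_j-x_k)I_{jk}&\le CN,\label{fd}\\
\int\nu(d\omega)\sum_{j,k,l}V(x_j-x_k)I_{jk}\,g(x_j-x_l)&\le CNH(g).\label{fe}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{fa} and \eqref{fb}, bound $u_0$ by $\gamma$ and integrate over the starting point of the family. The left side of \eqref{fa} is then at most $N\gamma\|W\|_1\Q_0[|\omega|^2]$. The left side of \eqref{fb} is at most
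\[
N\gamma\int W(y)\,\Q_0\Big[\sum_{i,l}g\big(x-z+y-(x_l(t)-x_i(s))\big)\Big]dy .
\]
Given the genealogy, $x_l(t)-x_i(s)$ is a centered isotropic Gaussian whose variance per coordinate is at least $t-s$. So the expectation is at most $\Q_0[|\omega|^2]\,\|P_{t-s}g\|_\infty$.

In one family, the expected number of ordered pairs at time $t$ whose lines separate in $ds$ is $2e^{2t-s}ds$. Their difference is Gaussian with variance $2(t-s)$. This gives \eqref{fc}.

Given the paths, $I_{jk}$ has mean $\exp(-\int W)$, where the integral runs along the difference of the two lines since their separation. Along any fixed pair of lines, $\int W\exp(-\int W)\,dt\le1$. Every pair at time $t$ is ancestral to a pair at time $T$. Hence the left side of \eqref{fd} is at most $\int\nu(d\omega)|\omega|^3$.

For \eqref{fe}, let $s_1$ be the time at which the lines of $j$ and $k$ separate. Let $s_2$ be the time at which the line of $l$ leaves their union. Given the genealogy, the lines of $j$ and $k$, and the arrows between these lines, the mean of $g(x_j-x_l)$ is at most $\|P_{t-s_2}g\|_\infty$. Given the genealogy, the mean of $V(x_j-x_k)I_{jk}$ is at most $\varphi(t-s_1)$. By the branching property, the expected number of ordered triples with these times in $ds_1ds_2$ is at most $8e^{3t-s_1-s_2}ds_1ds_2$. Now integrate, using $\int\varphi\le1$.
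\end{proof}

\noindent\textbf{Step II}. We show that different families are nearly independent. We use the multivariate Mecke formula \cite[Theorem 4.4]{LP}: for a Poisson process $\Pi$ with intensity $\nu$ and $F\ge0$,
\[
\E\sum_{\substack{\omega_1,\dots,\omega_n\in\Pi\\ \text{distinct}}}F(\omega_1,\dots,\omega_n;\Pi)
=\int\E F\big(\omega_1,\dots,\omega_n;\Pi\cup\{\omega_1,\dots,\omega_n\}\big)\,d\nu^{\otimes n}.
\]
It is applied after averaging over the arrows between different families.

Fix $t\le T$ and a finite set $R$ of families, and put $|R|=\sum_{\omega\in R}|\omega|$. Let $\E^R$ be the expectation when $R$ is added to the forest and all arrows between different families are sampled. A \emph{chain} is a sequence of distinct families $\omega_m,\dots,\omega_1\notin R$, $\omega_0\in R$, with an arrow from $\omega_i$ to $\omega_{i-1}$ at time $s_i$ for each $i$, where $s_m<\dots<s_1<t$.

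The \emph{cluster} of $R$ consists of $R$, the families that start a chain, and all arrows among these families. The \emph{deadline} of a member is $t$ if it belongs to $R$. Otherwise it is the largest $s_m$ over the chains that it starts.

Suppose an arrow hits a member at a time $s$ before its deadline. Then the arrow comes from a member whose deadline is at least $s$. By induction over the arrows in chronological order, the states in $R$ at time $t$ are determined by the cluster.

Let $\mathcal L_R$ be the law of the cluster. For two collections $\sC,\sC'$ of families, let $\mathsf p(\sC,\sC')$ be the probability that newly sampled arrows join them, in either direction, during $[0,t]$. Define
\[
\pi(R,R')=\iint\mathsf p(\sC,\sC')\,\mathcal L_R(d\sC)\,\mathcal L_{R'}(d\sC').
\]

\begin{lemma}\label{decouple}
Let $R,R'$ be disjoint. Let $F,F'$ be $[0,1]$-valued functions of the states at time $t$ in $R$ and in $R'$, respectively. Then
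\[
\big|\E^{R\cup R'}[FF']-\E^R[F]\,\E^{R'}[F']\big|\le\pi(R,R').
\]
\end{lemma}
\begin{proof}
Call a finite collection $\sC\supset R$, with its arrows, \emph{admissible} if each member outside $R$ starts a chain inside $\sC$. Compute its deadlines from the chains inside $\sC$. Say that a family outside $\sC$ \emph{disturbs} $\sC$ if it sends an arrow to a member before that member's deadline.

An admissible subcollection of the forest is the cluster if and only if no family disturbs it. Indeed, the cluster is undisturbed by the above. Conversely, on a chain not contained in $\sC$, the outside family nearest to $R$ disturbs $\sC$.

Let $\mathfrak m_R$ be the measure obtained by adding families to $R$ according to $\sum_{n\ge0}\nu^{\otimes n}/n!$, sampling the arrows, and keeping only admissible outcomes. Let $\Lambda(\sC)=\int\nu(d\omega)\,\mathbb P(\omega\text{ disturbs }\sC)$. The Mecke formula and the void probability of a marked Poisson process give
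\[
\mathcal L_R(d\sC)=e^{-\Lambda(\sC)}\,\mathfrak m_R(d\sC).
\]

Now add both $R$ and $R'$ to one forest. Consider the event that their clusters are disjoint and are not joined by any arrow during $[0,t]$. By the same argument, the law of the two clusters restricted to this event is
\[
(1-\mathsf p(\sC,\sC'))\,e^{-\Lambda(\sC,\sC')}\,\mathfrak m_R(d\sC)\,\mathfrak m_{R'}(d\sC'),
\]
where $\Lambda(\sC,\sC')$ is the intensity of families that disturb $\sC$ or $\sC'$. By the union bound, $\Lambda(\sC,\sC')\le\Lambda(\sC)+\Lambda(\sC')$.

Thus the joint law of the two clusters dominates $(1-\mathsf p)\,\mathcal L_R\otimes\mathcal L_{R'}$, a measure of mass $1-\pi(R,R')$. So does the product law. Applying this to $FF'$ and to $1-FF'$ proves the lemma.
\end{proof}

\begin{lemma}\label{paths}
For every finite $R$ and every $x\in\R^d$,
\[
\int\nu(d\omega')\,\pi(R,\{\omega'\})\sum_{l\in\omega'(t)}g(x-x_l(t))\le C|R|\,H(g).
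\]
\end{lemma}
\begin{proof}
Build the two clusters from independent forests, and suppose that an arrow joins them. Concatenate it with a chain, possibly empty, on each side. We obtain integers $1\le m\le n$ and distinct families $\omega_0\in R,\ \omega_1,\dots,\omega_n=\omega'$ with the following properties. The families $\omega_1,\dots,\omega_{m-1}$ lie in the first forest, and $\omega_m,\dots,\omega_{n-1}$ lie in the second. Each pair $\omega_{i-1},\omega_i$ is joined by an arrow at a time $s_i\le t$, and
\begin{equation}\label{order}
s_1>\dots>s_{m-1},\qquad s_{m+1}<\dots<s_n .
\end{equation}
Arrows between two given families occur at rate
\[
K_s(\omega,\tilde\omega)=\sum_{j\in\omega(s)}\sum_{k\in\tilde\omega(s)}W(x_j(s)-x_k(s)).
\]
We bound $\pi$ by the expected number of such sequences. By the Mecke formula, the quantity in the lemma is at most
\[
\sum_{1\le m\le n}\ \sum_{\omega_0\in R}\int_{\eqref{order}}ds_1\cdots ds_n\int d\nu^{\otimes n}\prod_{i=1}^nK_{s_i}(\omega_{i-1},\omega_i)\sum_{l\in\omega_n(t)}g(x-x_l(t)).
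\]
Integrating over $\omega_n$ with \eqref{fb} produces a factor at most $C|\omega_{n-1}|\,\|P_{t-s_n}g\|_\infty$. Then integrate over $\omega_{n-1},\dots,\omega_1$ in turn with \eqref{fa}. The inner integral is at most $C^n|\omega_0|\,\|P_{t-s_n}g\|_\infty$.

For fixed $s_n$, the other times range over a set of volume at most
\[
\frac{T^{n-1}}{(m-1)!\,\big((n-m-1)^+\big)!}.
\]
The integral over $s_n$ gives at most $H(g)$, and the series over $m,n$ converges.
\end{proof}

\noindent\textbf{Step III}. We conclude the proof of Proposition \ref{cov}. Let $G$ be measurable with $|G|\le\hat g$.

In $N^2\la\rho^{(2)}_t,G\ra$, the pairs belonging to a single family contribute at most $CNH(g)$, by \eqref{fc}. By the Mecke formula, the other pairs contribute
\[
\iint\nu(d\omega)\nu(d\omega')\sum_{j\in\omega(t)}\sum_{l\in\omega'(t)}G(x_j,x_l)\,\E^{\{\omega,\omega'\}}[A_jA_l].
\]
The same expression with $\E^{\{\omega\}}[A_j]\,\E^{\{\omega'\}}[A_l]$ equals $N^2\la\rho_t\otimes\rho_t,G\ra$. By Lemmas \ref{decouple} and \ref{paths}, the two differ by at most $CH(g)\int\nu(d\omega)|\omega|^2\le CNH(g)$. This proves the bound on $c_t$.

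In $N^2\la D^{(2)}_t,G\ra$, consider first the triples in which $l$ shares a family with $j$ or $k$. There are three cases.
\begin{itemize}
\item If all three are in one family, use \eqref{AI} and \eqref{fe}.
\item If $j,l$ are in one family and $k$ is in another, integrate out the family of $k$ by \eqref{fa}, and then use \eqref{fc}.
\item If $k,l$ are in one family and $j$ is in another, integrating out the family of $j$ gives at most $\gamma e^T\tilde g(x_k-x_l)$, where $\tilde g=\int\theta^\ep(y)g(\cdot+y)dy$. Since $H(\tilde g)\le H(g)$, we can use \eqref{fc} again.
\end{itemize}
Each case contributes at most $CNH(g)$.

For the remaining triples, let $R$ be the set of the one or two families containing $j$ and $k$, and let $\omega'$ be the family of $l$. Set $I_{jk}=1$ when $j,k$ are in different families. The Mecke formula expresses the contribution of these triples as an integral over $(R,\omega')$ of
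\[
\sum_{j,k,l}V(x_j-x_k)\,G(x_j,x_l)\,\E^{R\cup\{\omega'\}}[A_jA_kA_l].
\]
Replacing the expectation by $\E^R[A_jA_k]\,\E^{\{\omega'\}}[A_l]$ gives exactly $N^2\la D_t\otimes\rho_t,G\ra$. By \eqref{AI} and Lemma \ref{decouple}, this changes the expectation by at most $I_{jk}\,\pi(R,\{\omega'\})$. By Lemma \ref{paths}, the total error is at most $CH(g)$ times
\begin{multline*}
\int\nu(d\omega)\,|\omega|\sum_{j\ne k\in\omega(t)}V(x_j-x_k)I_{jk}\\
+\iint\nu(d\omega_1)\nu(d\omega_2)\,(|\omega_1|+|\omega_2|)\sum_{j\in\omega_1(t)}\sum_{k\in\omega_2(t)}V(x_j-x_k).
\end{multline*}
The second term is at most $CN$ by \eqref{fa}. The time integral of the first is at most $CN$ by \eqref{fd}. These bounds do not depend on $G$, so Proposition \ref{cov} follows.\ \rule{0.5em}{0.5em}

\bigskip
We can now finish the proof of Theorem \ref{main}. Let $\|f\|_{BL}\le1$. Propositions \ref{west} and \ref{approx}, Lemma \ref{apriori} and the stability Lemma \ref{stab} below give
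\[
\sup_{t\le T}\|\rho_t-u^N_t\|_*\le C\big(\ep^q+N^{-1}\log(2N)\big).
\]
Proposition \ref{cov} with $g=1$ gives
\[
\mathrm{Var}\,\la\mu^N_t,f\ra=N^{-1}\la\rho_t,f^2\ra+\la c_t,f\otimes f\ra\le C/N .
\]
This proves the theorem for a Poisson initial number of particles.

To pass to $N_0$ particles, let $\bar\nu=N\|u_0\|_1$. Take independent families $\omega_1,\omega_2,\dots$ with law $\nu/\bar\nu$, and sample all arrows. Let $F_n$ be the value of $\la\mu^N_t,f\ra$ in the system built from the first $n$ families.

Adding $\omega_{n+1}$ affects only that family and those reached from it by a chronological sequence of arrows through distinct families. Apply \eqref{fa} repeatedly, starting from the far end of the sequence. The expected total size of the families reached in $m$ steps is at most $e^T(CTn/\bar\nu)^m/m!$. Hence
\[
\E|F_{n+1}-F_n|\le CN^{-1}e^{Cn/\bar\nu}.
\]
If $M$ is an independent Poisson variable with mean $\bar\nu$, the Cauchy-Schwarz inequality gives
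\[
\E|F_M-F_{N_0}|\le CN^{-1}\,\E\big[|M-N_0|\,e^{C(M\vee N_0)/\bar\nu}\big]\le CN^{-1/2}.
\]
Theorem \ref{main} is proved.

\section{The limit coefficients}

\begin{proof}[Proof of Theorem \ref{phases}]
\textbf{Step 1}. We find the limits of $a_N$ and $b_N$. For $\ep\le1/2$,
\[
\|w_1\|_\infty\le\int_0^1\|P_{2s}W\|_\infty\,ds\le\frac CN\int_0^1\big(\|\theta\|_\infty\ep^{-d}\big)\wedge s^{-d/2}\,ds\le C_\theta\lambda_N .
\]
So $1-a_N$ and $1-b_N$ are at most $C_\theta\lambda_N$. With Theorem \ref{main} and Lemma \ref{stab}, this gives the estimate in (i).

In general, Brownian scaling gives
\[
1-w_1(\ep x)=\bE_x\exp\Big(-\frac{\ep^{2-d}}N\int_0^{\ep^{-2}}\Theta(Y_s)\,ds\Big).
\]
By dominated convergence in \eqref{ab}, it suffices to find the limit of this expression for each $x$.

Let $d=2$. The Kallianpur-Robbins law \cite{KR} states that, for a standard planar Brownian motion $X$ with any starting point and for bounded measurable $\Theta$ with compact support,
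\[
\frac{2\pi}{\log t}\int_0^t\Theta(X_s)\,ds\Rightarrow\mathbf e\int\Theta\qquad(t\to\infty),
\]
where $\mathbf e$ is a standard exponential variable. Here $Y_s=X_{2s}$ and $\int\Theta=2$, so the exponent converges in law to $-\lambda\mathbf e/\pi$. The limit is therefore $\pi/(\pi+\lambda)$, also when $\lambda=\infty$.

Let $d\ge3$. Then $\int_0^\infty\Theta(Y_s)ds$ is a.s.\ finite, and the limit is $\Psi_\lambda(x)$. For finite $\lambda$, the Markov property gives $1-\Psi_\lambda(0)=\lambda\int\mathcal G\,\Theta\,\Psi_\lambda$, where $\mathcal G$ is the Green function of $Y$ with pole at $0$. Since $\mathcal G$ is bounded below on the unit ball,
\[
\int\theta\,\Psi_\infty\le\int\theta\,\Psi_\lambda\le C/\lambda .
\]
Thus $b=0$ for $\lambda=\infty$. If $\theta>0$ a.e.\ near the origin, then $\int_0^\infty\Theta(Y_s)ds>0$ holds $\bP_0$-a.s., and $\Psi_\infty(0)=0$.

\textbf{Step 2}. By Step 1, Theorem \ref{main} and Lemma \ref{stab}, $\sup_{t\le T}\E|\la\mu^N_t-u_t,f\ra|\to0$ for bounded Lipschitz $f$. We now move the supremum inside. For $0\le f\in C_b^3$ write
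\[
\la\mu^N_t,f\ra=\la\mu^N_0,f\ra+\int_0^t\la\mu^N_s,\tfrac12\Delta f+f\ra\,ds+M^N_t-K^N_t .
\]
Here $K^N_t$ is $N^{-1}$ times the sum of $f$ over the locations of the deaths up to time $t$. The martingale $M^N$ comes from the motion and the births, and $\E\sup_{t\le T}|M^N_t|^2=O(1/N)$.

The integral term converges uniformly in $t$, in probability. Hence $K^N_t$ converges in probability, for each $t$, to a deterministic continuous function of $t$. Since $K^N$ is nondecreasing, this convergence is uniform, and so is that of $\la\mu^N_t,f\ra$.

To pass to $\|\cdot\|_*$, control the mass outside a large ball by one smooth cutoff function. Inside the ball, the functions with $\|f\|_{BL}\le1$ are uniformly approximated by finitely many smooth ones.

\textbf{Step 3}. If $\lambda_N\not\to0$, then along a subsequence $\lambda_N\to\lambda>0$, and (ii) or (iii) gives $a<1$. If the limit $u$ also solved F-KPP, we would have $(1-a)u=(1-b)u^2$. So $u_t$ could take at most one nonzero value. This is impossible, since for small $t>0$ it is continuous, integrable and not identically zero.
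\end{proof}

\begin{remark}\label{sharp}\rm
The bound of Theorem \ref{main} is optimal in the following sense. The term $N^{-1/2}$ is needed already at $t=0$, by the central limit theorem.

For the other term, fix $\ep$ and let $N\to\infty$, so that $a_N,b_N\to1$. Proposition \ref{cov} with $g=V$ shows that $\|D_t-\rho_t\,(\theta^\ep*\rho_t)\|_1=O(1/N)$. By Gronwall's lemma in $L^1$, $\rho$ converges to the solution of
\[
\partial_tu^\ep=\tfrac12\Delta u^\ep+u^\ep-u^\ep\,(\theta^\ep*u^\ep).
\]
By the last part of Section \ref{sec:main}, so does $\mu^N$.

Let $u_0\in C_c^\infty$, let $u$ solve F-KPP, and suppose $\theta$ is even. By Taylor's formula, $\ep^{-2}(u^\ep-u)$ converges as $\ep\to0$ to the solution of the linearized equation with source $-\frac12u\int\theta(y)(y\cdot\nabla)^2u\,dy$. This source has positive integral, so the limit is not zero.

If instead $\bar y=\int y\,\theta(y)dy\ne0$, the same holds for $\ep^{-1}(u^\ep-u)$, with the nonzero source $u\,\bar y\cdot\nabla u$. So neither $\ep^2$ nor $\ep$ can be replaced by a term of smaller order.
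\end{remark}

\section{The model with truncated birth rate}
We prove Theorem \ref{trunc}. Let $L=\mathrm{Lip}(\beta)$; constants may now depend on $L$. Consider two Poisson processes with intensities $N\varrho$ and $N\varrho'$, coupled through the minimum of the intensities. The two expectations of $\beta\big(\sum_yV(x-y)\big)$ then differ by at most
\begin{equation}\label{lip}
L\int\theta^\ep(x-y)\,|\varrho(y)-\varrho'(y)|\,dy .
\end{equation}
For constant $\varrho=z$ the expectation is $B^N(z):=B_{N\ep^d}(z)$, by scaling. Hence the functions $B^N$ are $L$-Lipschitz.

They converge to $B_\kappa$ pointwise, and therefore locally uniformly. For $0<\kappa<\infty$ this is continuity in $\kappa$. For $\kappa=\infty$, the sum has mean $z$ and vanishing variance. For $\kappa=0$, it is zero with probability tending to one.

Let $J^N_t=N^{-1}\sum_j\beta(S_j(t))\,\delta_{x_j(t)}$ be the intensity of births.

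\begin{lemma}\label{lag}
Fix $0<\tau\le t\le T$ and a measurable $\phi$ with $|\phi|\le1$, and let $\varrho=P_\tau\mu^N_{t-\tau}$. Then
\[
\limsup_{N\to\infty}\E\big|\la J^N_t,\phi\ra-\la\varrho B_\kappa(\varrho),\phi\ra\big|\le C\tau .
\]
\end{lemma}
\begin{proof}
\textbf{Step 1}. Realize the system inside $N_0$ independent free families, by accepting each proposed birth with probability $\beta(S_j)$. A parent keeps its label. Call the $n$ particles present at time $t-\tau$ \emph{old}, and let $X_1,\dots,X_n$ be their positions at time $t$. Put
\[
\tilde J=\frac1N\sum_{j\le n}\phi(X_j)\,\beta\Big(\sum_{k\le n,\,k\ne j}V(X_j-X_k)\Big).
\]
We claim that $\E|\la J^N_t,\phi\ra-\tilde J|\le C\tau$.

A free family that branches during $(t-\tau,t]$ contributes at most $\#\omega(t)/N$ to the difference. Moreover,
\[
\E\big[\#\omega(t)\,\big(\#\omega(t)-\#\omega(t-\tau)\big)\big]=2e^t(e^t-e^{t-\tau})\le C\tau .
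\]
So these families contribute $O(\tau)$ in total.

The other families contribute at most $LN^{-1}\sum V(x_j-x_k)$, where $j,k$ belong to different free families and $k$ was born during $(t-\tau,t]$. Given the family of $k$, the sum over $j$ has mean at most $\gamma e^T$. The expected number of such $k$ is at most $CN\tau$. This proves the claim.

\textbf{Step 2}. Condition on the history up to time $t-\tau$. There are no deaths, so the $X_k$ are independent, with Gaussian densities $p_k\le C_\tau$ such that $\sum_kp_k=N\varrho$. The variable $\bar n=n/N$ has moments bounded uniformly in $N$, and $\|\varrho\|_\infty+\|\nabla\varrho\|_\infty\le C_\tau\bar n$.

Resampling $X_k$ changes $N\tilde J$ by at most $2+\Sigma_k+\Sigma_k'$. Here
\[
\Sigma_k=\sum_{j\ne k}1\wedge LV(X_j-X_k),
\]
and $\Sigma_k'$ is the same sum after resampling. Given $X_k$, this is a sum of independent $[0,1]$-valued variables with total mean at most $C_\tau\bar n$. Its second moment is thus at most $C_\tau(1+\bar n)^2$. The Efron-Stein inequality bounds the conditional variance of $\tilde J$ by $C_\tau(1+\bar n)^3/N$.

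\textbf{Step 3}. The conditional mean of $\tilde J$ is
\[
\frac1N\sum_j\int\phi(x)\,p_j(x)\,\E\beta\Big(\sum_{k\ne j}V(x-X_k)\Big)dx .
\]
We modify the inner expectation three times.

First, restoring the term $k=j$ costs at most $C_\tau/N$.

Second, let $\alpha_k\le C_\tau\ep^d$ be the probability that $|X_k-x|\le\ep$. A Bernoulli and a Poisson variable with mean $\alpha_k$ can be coupled at $L^1$ distance at most $\alpha_k^2$. So replacing each $X_k$, on this ball, by a Poisson process with intensity $p_k$ costs at most
\[
L\sum_k\alpha_k\,\E V(x-X_k)\le C_\tau\ep^d\,\bar n .
\]

Third, the union of these processes has intensity $N\varrho$ on the ball. By \eqref{lip}, replacing $\varrho$ by the constant $\varrho(x)$ costs at most $C_\tau\ep\,\bar n$.

The conditional mean is therefore within $C_\tau(1+\bar n)^2(N^{-1}+\ep)$ of $\la\varrho B^N(\varrho),\phi\ra$. Finally, we may replace $B^N$ by $B_\kappa$, since $B^N\to B_\kappa$ boundedly and locally uniformly.
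\end{proof}

We complete the proof of Theorem \ref{trunc}. For $f\in C_b^2$,
\[
\la\mu^N_t,f\ra=\la\mu^N_0,f\ra+\int_0^t\big(\la\mu^N_s,\tfrac12\Delta f\ra+\la J^N_s,f\ra\big)ds+M^N_t ,
\]
where $\E\sup_{t\le T}|M^N_t|^2=O(1/N)$. We have $0\le J^N_s\le\mu^N_s$, and $\mu^N_s$ is dominated by the empirical measure of the free system, which converges to $e^sP_su_0$.

Hence each $\la\mu^N,f\ra$ is tight with continuous limits. Taking for $f$ a cutoff of the complement of a large ball gives compact containment. So $(\mu^N)$ is tight in the Skorokhod space of paths of finite measures. Every limit point $v$ is continuous in time and has densities $v_t\le e^tP_tu_0$.

For $\phi\in C_c^{1,2}([0,T)\times\R^d)$ and $\tau\in(0,T)$, the functional
\begin{multline*}
\mathcal I_\tau(\mu)=\la u_0,\phi_0\ra+\int_0^T\la\mu_s,(\partial_s+\tfrac12\Delta)\phi_s\ra\,ds\\
+\int_\tau^T\big\la(P_\tau\mu_{s-\tau})\,B_\kappa(P_\tau\mu_{s-\tau}),\phi_s\big\ra\,ds
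\end{multline*}
is continuous on this path space. It\^o's formula and Lemma \ref{lag} give $\limsup_N\E|\mathcal I_\tau(\mu^N)|\le C_\phi\tau$. By Fatou's lemma, $\E|\mathcal I_\tau(v)|\le C_\phi\tau$.

As $\tau\to0$, the functions $1_{\{s\ge\tau\}}P_\tau v_{s-\tau}$ converge to $v_s$ in $L^1([0,T]\times\R^d)$ and remain bounded. Letting $\phi$ range over a countable dense set, we conclude that $v$ is a.s.\ a weak solution of \eqref{pois}. By uniqueness, $v$ is deterministic. Since it is continuous in time, the convergence holds uniformly in time, in probability.

\section{Uniqueness and stability for the limit equations}\label{sec:pde}
Let $F(z)$ be either $az-bz^2$ with $a,b\in[0,1]$, or $zB_\kappa(z)$. In both cases $F$ is locally Lipschitz on $[0,\infty)$, $F(0)=0$ and $F(z)\le z$. Picard iteration and the comparison principle give a unique nonnegative $u\in L^\infty([0,T];L^1\cap L^\infty)$ such that
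\[
u_t=P_tu_0+\int_0^tP_{t-s}F(u_s)\,ds .
\]
It satisfies $u_t\le e^tP_tu_0$ and $\|\nabla u_t\|_\infty\le Ct^{-1/2}$. Any weak solution $v$ in the same class solves the linear heat equation with the bounded source $F(v)$. It therefore satisfies this integral equation and equals $u$; see \cite[Section 3]{FH} for the argument in the F-KPP case.

\begin{lemma}\label{stab}
Let $u$ solve \eqref{kpp} with $a,b\in[0,1]$. Suppose that, for $t\in(0,T]$,
\[
\|\rho_t\|_1+\|\rho_t\|_\infty+t^{1/2}\|\nabla\rho_t\|_\infty\le K
\]
and
\[
\Big\|\rho_t-P_tu_0-\int_0^tP_{t-s}(a\rho_s-b\rho_s^2)\,ds\Big\|_*\le\eta .
\]
Then $\sup_{t\le T}\|\rho_t-u_t\|_*\le C_K\eta$. In particular, the solutions with coefficients $(a,b)$ and $(a',b')$ in $[0,1]^2$ differ by at most $C(|a-a'|+|b-b'|)$ in this norm.
\end{lemma}
\begin{proof}
For $\|f\|_{BL}\le1$,
\[
|\la\rho_t-u_t,f\ra|\le\eta+\int_0^t\big|\big\la\rho_s-u_s,\,(a-b\rho_s-bu_s)P_{t-s}f\big\ra\big|\,ds .
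\]
The test function on the right has $BL$ norm at most $C_Ks^{-1/2}$. Therefore
\[
\|\rho_t-u_t\|_*\le\eta+C_K\int_0^ts^{-1/2}\|\rho_s-u_s\|_*\,ds ,
\]
and Gronwall's lemma applies. For the last assertion, take for $\rho$ the solution with coefficients $(a',b')$.
\end{proof}

\end{document}
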